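\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\zh}{\widehat{\ZZ}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\bG}{\mathbf G}
\newcommand{\N}{\mathbf N}
\newcommand{\Hg}{H^{\mathrm{geom}}}
\newcommand{\Hc}{H^{\mathrm{cyc}}}
\newcommand{\ol}{\overline}
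\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Ht}{Ht}

\title[Sparsity of Small Galois Images]{Sparsity of Small Galois Images in \\ Families of Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Landesman, Swaminathan, Tao, and Xu showed that in a rational family of abelian varieties with big monodromy, the members of size at most $B$ whose adelic Galois image is not as large as possible form a proportion $O((\log B)^{-n})$. Over a number field of degree $d$, we replace this bound by $O(B^{-d/2})$, which is optimal. The exception is $d=2$, where a logarithmic factor is needed. We also obtain a power saving for every rational family, with no hypothesis on the monodromy. Behind these results is a sparsity theorem over an arbitrary base. For a family with big monodromy, it says that away from a proper closed subset, all but $O(B^\epsilon)$ geometric isomorphism classes of fibers of height at most $B$ have Galois image of uniformly bounded index.
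\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

\subsection{Background}
By Serre's Open Image Theorem \cite{Ser72}, the Galois action on the torsion of a non-CM elliptic curve over a number field has image of finite index in $\GL_2(\zh)$. Serre's question of whether the exceptional primes can be bounded independently of the curve is still open. It has a counting version that makes sense in every dimension.

\begin{question}
In a family of abelian varieties over a number field, how many members of height at most $B$ have a smaller adelic Galois image than the family forces?
\end{question}

For elliptic curves, Duke \cite{Duk97} and Jones \cite{Jon10} showed that such members have density $0$ in the Weierstrass family over $\QQ$. Zywina \cite[Theorem 1.15]{Zyw10b} treated all non-isotrivial rational families of elliptic curves over all number fields, and bounded the exceptional proportion by $O(B^{-1/2}\log B)$. For one-parameter families over $\QQ$, Cojocaru, Grant, and Jones \cite{CGJ11} obtained $O(B^{-1+\epsilon})$ among rational parameters.

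In arbitrary dimension, Landesman, Swaminathan, Tao, and Xu \cite[Theorem 1.1]{LSTX19} determined the typical index for rational families with big monodromy, with exceptional proportion $O((\log B)^{-n})$ for every $n$. Zywina \cite[Theorem 1.1]{Zyw23} then dropped the monodromy hypothesis and showed that the index is bounded on a set of density $1$. For a general base he produced infinitely many closed points of bounded degree and bounded index. In a related direction, Cadoret \cite{Cad15} proved that the points of infinite index form a thin set. Cadoret and Tamagawa \cite{CT12} proved that if the base is a curve and $\ell$ is fixed, then the $\ell$-adic index is bounded outside a finite set.

\subsection{Main Results}
Let $K\subset\CC$ be a number field of degree $d$. By a \emph{family} we mean an abelian scheme $A\to X$ of relative dimension $g\ge1$, where $X$ is a smooth, geometrically integral, quasi-projective $K$-variety of positive dimension. Fix a projective embedding of $X$, with absolute height $\Ht$ and $h=\log\Ht$. Let $H$ and $\Hg$ be the images of $\pi_1(X)$ and $\pi_1(X_{\ol K})$ in $\GL_{2g}(\zh)$. For a closed point $x$, let $H_x\subset H$ be the Galois image of $A_x$, which is defined up to conjugacy. Let $\Hc\supset\Hg$ be the kernel of the cyclotomic character on $H$. Commutator subgroups are always understood to be closed.

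Let $G_\ell$ be the Zariski closure of the $\ell$-adic projection of $H$. Let $H^\circ\subset H$ consist of the elements whose $\ell$-component lies in the identity component $G_\ell^\circ$ for every $\ell$. We say that the family has \emph{connected monodromy} if $\Hg\subset H^\circ$. This holds for principally polarized families with \emph{big monodromy}, meaning that $H$ is open in $\GSp_{2g}(\zh)$. It also holds for any family after adding a level structure of level at least $3$.

A family is \emph{rational} if its base is an open subset $U\subset\Af^r\subset\PP^r$. For $u\in\OO_K^r$ put $\|u\|=\max_{i,\sigma}|\sigma(u_i)|$, where $\sigma$ runs over the embeddings $K\to\CC$. The \emph{integral proportion} of a set $E\subset U(K)$ is the fraction of the points $u\in U(K)\cap\OO_K^r$ with $\|u\|\le B$ that lie in $E$. The \emph{rational proportion} is the fraction of the points $u\in U(K)$ with $\Ht(u)\le B$ that lie in $E$.

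Our first result is the optimal form of \cite[Theorem 1.1]{LSTX19}.

\begin{theorem}\label{thm:exact}
Let $A\to U$ be a rational family with connected monodromy such that $[\Hc:\Hg]$ is finite; for example, a non-isotrivial family with big monodromy. Put $\delta_\QQ=[\Hc:[H,H]]$, and put $\delta_K=1$ if $K\ne\QQ$. Then $[H:H_u]\ge\delta_K$ for all $u\in U(K)$, and the integral and rational proportions of $\{u:[H:H_u]>\delta_K\}$ are
\[
O(B^{-d/2})\quad\text{if }d\neq2,\qquad O(B^{-1}(\log B)^c)\quad\text{if }d=2,
\]
where $c$ and the implied constants depend only on the family.

For every $K$ and $g$ there is a non-isotrivial family with big monodromy for which the integral proportion is $\gg B^{-d/2}$, and is $\gg B^{-1}\log B$ if $d=2$.
\end{theorem}

For $K\ne\QQ$, this improves the exponent of \cite{Zyw10b} even when $g=1$. Our second result assumes nothing about the family.

\begin{theorem}\label{thm:all}
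Let $A\to U$ be any rational family, and put $M=H^\circ\Hg$. Then $\Hg\cap[M,M]$ is open in $\Hg$, and the integral and rational proportions of $\{u:H_u\not\supset[M,M]\}$ are $O(B^{-d/2}\log B)$. Every other $u$ satisfies
\[
[H:H_u]\le[\Hg:\Hg\cap[M,M]].
\]
If the monodromy is connected, the factor $\log B$ may be omitted.
\end{theorem}

The constant in \cite[\S1.2]{Zyw23} is given by the same formula with $H^\circ$ in place of $M$, so ours is no larger. One might hope that for every rational family the index takes a single value outside a set as small as in Theorem~\ref{thm:exact}. This is false, even with the error term of \cite{LSTX19}; see Proposition~\ref{prop:counter}.

The bound $B^{-d/2}$ is attained by points whose index is only slightly too large. Points of large index are far rarer, and this holds over any base. Let $\Gamma\subset\GL_{2g}(\ZZ)$ be the image of $\pi_1(X(\CC))$, and let $\bG$ be the identity component of its Zariski closure over $\QQ$. For an irreducible closed subvariety $W\subset X_{\ol K}$, define $\Gamma_W$ and $\bG_W$ in the same way from the smooth locus of $W$. We call $W$ \emph{degenerate} if $\bG_W$ is a proper normal subgroup of $\bG$. The examples to keep in mind are points, fibers of the moduli map, and the slices $\{x_1\}\times X_2$ of a product of two families.

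\begin{theorem}\label{thm:sparse}
Let $A\to X$ be a family with connected monodromy, and let $\epsilon>0$. There are a constant $C$ and a proper closed subset $Z\subset X$ such that, for all $B\geq 3$, the set
\[
\{x\in X(K)\setminus Z:\ \Ht(x)\le B,\ [H:H_x]>C\}
\]
is covered by $O(B^\epsilon)$ degenerate subvarieties of degree $O(1)$. The implied constants depend only on the family and $\epsilon$.
\end{theorem}

\begin{remark}
We do not prove Theorem~\ref{thm:sparse} with $\epsilon=0$. Over the $j$-line, that statement would answer Serre's uniformity question over every number field. Connectedness is needed only for primes larger than a small power of $B$. In particular, the $\ell$-adic version of the theorem holds for every family (Remark~\ref{rem:ladic}).
\end{remark}

We now describe the proof of Theorem~\ref{thm:sparse}. We cut the exceptional set by hypersurfaces of degree $B^{o(1)}$, lowering the dimension at each step. On a subvariety of large degree, Heath-Brown's determinant method \cite{HB02} provides the hypersurface. On a non-degenerate subvariety of bounded degree, the exceptional points are of two types.
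\begin{enumerate}
\item The image is small modulo a fixed integer or a prime $\ell\le B^\eta$. Such a point lifts to a cover of large degree. We apply the determinant method to that cover, with polynomial dependence on the level.
\item The image is small modulo a larger prime. Zywina's effective open image theorem \cite{Zyw19} then forces the Frobenius eigenvalues at \emph{every} prime up to a small power of $B$ to satisfy an extra multiplicative relation. Such points occupy few residue classes, and a version of the larger sieve applies.
\end{enumerate}

\begin{remark}
Separating large and small primes with an effective open image theorem is the strategy of \cite{Zyw10b,LSTX19,Zyw23}. Inductive cutting combined with covers of large degree is due to Ellenberg, Lawrence, and Venkatesh \cite{ELV23}, who used it for integral points; see also \cite{BM24}. Memariansorkhabi \cite{Mem26} has proved sparsity of rational points on each fixed deep torsion cover of a Hilbert modular variety. The additional difficulty here is that all levels must be handled at once. The larger sieve \cite{Gal71} was applied to families of abelian varieties in \cite{EEHK09}, and our version of it follows Salberger's global determinant method \cite{Sal23}; compare \cite{Wal12}.
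\end{remark}

\subsection{Applications}
When $\bG$ is simple, Theorem~\ref{thm:sparse} counts abelian varieties.

\begin{corollary}\label{cor:simple}
In Theorem~\ref{thm:sparse}, suppose that $\bG$ is almost simple over $\QQ$. Then the fibers $A_x$ with $x\in X(K)\setminus Z$, $\Ht(x)\le B$, and $[H:H_x]>C$ fall into $O(B^\epsilon)$ isomorphism classes over $\ol K$.
\end{corollary}

This applies to all non-isotrivial families with big monodromy, such as the Jacobians of hyperelliptic, trigonal, or plane curves considered in \cite[\S5]{LSTX19}. Over $\QQ$ we can also improve the rational proportion in Theorem~\ref{thm:exact}.

\begin{corollary}\label{cor:Q}
In Theorem~\ref{thm:exact}, suppose that $K=\QQ$. Then the rational proportion is $O(B^{-(2-\sqrt2)}(\log B)^c)$, and it is $O(B^{-1})$ if $r=1$.
\end{corollary}

Section~\ref{sec:groups} contains the group theory, and Section~\ref{sec:tools} the counting lemmas. We prove Theorem~\ref{thm:sparse} in Section~\ref{sec:sparse}, and the upper bounds for rational families in Section~\ref{sec:rational}. Section~\ref{sec:apps} contains the corollaries and the examples.

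\section{Monodromy Groups and Their Subgroups}\label{sec:groups}

\subsection{Notation and Known Results}
For a closed subgroup $J\subset\GL_{2g}(\zh)$, we write $J_\ell$ for its $\ell$-adic projection and $J(m)$ for its reduction modulo $m$. For $x\in X(K)$ we have $H_x\Hg=H$, and hence
\begin{equation}\label{eq:index}
[H:H_x]=[\Hg:\Hg\cap H_x].
\end{equation}

\begin{theorem}[Cadoret {\cite[Theorem 1.2]{Cad15}}]\label{thm:cadoret}
If $x$ is a closed point and $H_{x,\ell}$ is open in $H_\ell$ for one prime $\ell$, then $H_x$ is open in $H$.
\end{theorem}

Such points exist by Serre's version of Hilbert irreducibility \cite[\S10.6]{Ser97}, and they can be taken $K$-rational if the family is rational. By Faltings' theorem applied to such a fiber, each $G_\ell^\circ$ is reductive.

\begin{theorem}[Zywina {\cite[Theorem 1.1 and \S2.4]{Zyw19}}]\label{thm:zywina}
Let $A_0$ be a $g$-dimensional abelian variety over a number field $F$, with Faltings height $h(A_0)$. Let $P_\ell$ be its $\ell$-adic Galois image, and let $\mathcal G_\ell$ be the Zariski closure of $P_\ell$ in $\GL_{2g,\ZZ_\ell}$.
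\begin{enumerate}[(a)]
\item The lattice in $\ZZ^{2g}$ of multiplicative relations among the Frobenius eigenvalues at a prime of good reduction belongs to a finite list that depends only on $g$.
\item Let $\qq$ be a prime of good reduction whose Frobenius eigenvalues generate a free abelian group of rank equal to the rank of $\mathcal G_{\ell,\QQ_\ell}^\circ$. (This rank is independent of $\ell$, and such primes exist.) There are $c,\gamma\ge1$, depending only on $g$, such that the following holds for $\ell\ge c\max([F:\QQ],h(A_0),\N\qq)^\gamma$. The index $[\mathcal G_\ell(\ZZ_\ell):P_\ell]$ is bounded in terms of $g$ and $[F:\QQ]$. If $\mathcal G_{\ell,\QQ_\ell}$ is connected, then $\mathcal G_\ell$ is reductive, and $P_\ell$ and $\mathcal G_\ell(\ZZ_\ell)$ have the same commutator subgroup.
\end{enumerate}
\end{theorem}

We also use two results of Serre \cite[\S\S1, 3, 6]{Ser13}. First, after a finite extension of the ground field, the adelic image of an abelian variety is the product of its $\ell$-adic images. Second, if $\ell$ is large in terms of $g$, then no finite simple group of Lie type in characteristic $\ell$ is a subquotient of $\GL_{2g}(\ZZ_p)$ for any $p\neq\ell$.

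\subsection{The Geometric Monodromy Group}
The group $\Gamma$ is finitely generated, its closure is $\Hg$, and $\bG$ is semisimple \cite[4.2.9]{Del71}. Let $\phi\colon\widetilde\bG\to\bG$ be the simply connected cover.

\begin{lemma}\label{lem:geom}
\leavevmode
\begin{enumerate}[(a)]
\item If $\bG_W=\bG$, then the closure $\ol\Gamma_W$ has finite index in $\Hg$.
\item The group $\Hg$ has an open subgroup $\Omega=\prod_\ell\Omega_\ell$, with each $\Omega_\ell$ open in $\bG(\QQ_\ell)$, such that the following holds for all large $\ell$. The group $\Omega_\ell$ is perfect, normal in $H_\ell$, and generated by pro-$\ell$ subgroups. Its finite simple quotients are of Lie type in characteristic $\ell$, and no proper closed subgroup of it surjects onto $\Omega(\ell)$.
\item The group $[\Hg,\Hg]$ is open in $\Hg$.
\end{enumerate}
\end{lemma}
\begin{proof}
The cokernel of $\widetilde\bG(\QQ)\to\bG(\QQ)$ is abelian of finite exponent. So a finite-index subgroup of $\Gamma$ is the image of a finitely generated, Zariski dense subgroup of $\widetilde\bG(\QQ)$. By strong approximation \cite[Theorem 5.4]{Nor87}, the closure of the latter in the finite adelic points of $\widetilde\bG$ is a compact open subgroup. The same applies to $\Gamma_W$ when $\bG_W=\bG$, and any two compact open subgroups are commensurable. This gives (a), and it gives an open subgroup $\Omega$ with $\Omega_\ell=\phi(\widetilde\bG(\ZZ_\ell))$ for large $\ell$.

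For large $\ell$, the group $\widetilde\bG(\FF_\ell)$ is perfect and generated by unipotent elements, and no proper closed subgroup of $\widetilde\bG(\ZZ_\ell)$ surjects onto it \cite[Theorem 1.3]{Vas03}. The map $\widetilde\bG(\FF_\ell)\to\Omega(\ell)$ has central kernel. This yields everything in (b) except normality. If $\ell>[\Hg:\Omega]$, then $\Omega_\ell$ contains every pro-$\ell$ subgroup of $\Hg_\ell$. It is therefore characteristic in $\Hg_\ell$, and so normal in $H_\ell$.

For (c), each $\Omega_\ell$ has semisimple Lie algebra and hence finite abelianization, and almost all $\Omega_\ell$ are perfect.
\end{proof}

\subsection{Detecting the Index at Few Levels}

\begin{proposition}\label{prop:levels}
For each $e\ge1$ there are $m_0$ and $C$ with the following properties. Let $J\subset H$ be a closed subgroup with $J\Hg=H$ and $[H(m_0):J(m_0)]\le e$. Then $J_2$ is open in $H_2$. If also $[H(\ell):J(\ell)]\le e$ for every prime $\ell$, then $[H:J]\le C$.
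\end{proposition}
\begin{proof}
Choose $\ell_0\ge\max(e,2)$ so that Lemma~\ref{lem:geom}(b) and Serre's result on subquotients apply to all $\ell>\ell_0$.

\emph{Small primes.} Let $p\le\ell_0$. The compact $p$-adic Lie group $H_p$ has finitely many open subgroups of index at most $e$, and each has an open Frattini subgroup. Choose $k$ so that, for all $p\le \ell_0$, the kernel of $H_p\to H(p^k)$ lies in all of these Frattini subgroups. Put $m_0=\prod_{p\le\ell_0}p^k$. The preimage of $J(p^k)$ in $H_p$ has index at most $e$, so it equals $J_p$. In particular, $J_p$ is open and contains an open pro-$p$ subgroup $V_p\subset\Omega_p$ that does not depend on $J$.

Let $\Pi\subset J$ be a pro-$p$ subgroup mapping onto $V_p$. For $\ell\ne p$ the group $\Pi_\ell$ is finite. By Jordan's theorem there is $j=j(g)$ such that the commutator $[a^j,b^j]$ has trivial $\ell$-component for all $a,b\in\Pi$ and all $\ell\ne p$. Hence $J$ contains the closed subgroup $V_p'\subset V_p$ generated by the $[a^j,b^j]$ with $a,b\in V_p$, placed in the factor at $p$. The Lie algebra of $V_p/V_p'$ is an abelian quotient of a semisimple Lie algebra. So $V_p'$ is open in $\Omega_p$.

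\emph{Large primes.} Let $\ell>\ell_0$. The group $\Omega(\ell)$ has no proper subgroup of index less than $\ell$, so $J(\ell)\supset\Omega(\ell)$. Let $P\subset J_\ell$ be the preimage of $\Omega(\ell)$. Then $P/(P\cap\Omega_\ell)$ is a pro-$\ell$ group. Since $\Omega(\ell)$ is perfect, $P\cap\Omega_\ell$ surjects onto $\Omega(\ell)$. Therefore $J_\ell\supset\Omega_\ell$.

Now apply Goursat's lemma to the preimage of $\Omega_\ell$ in $J$. If $J$ did not contain $\Omega_\ell$, placed in the factor at $\ell$, then a simple quotient of $\Omega_\ell$ would be a subquotient of $\GL_{2g}(\ZZ_p)$ for some $p\ne\ell$. This is excluded by the choice of $\ell_0$.

Thus $J$ contains the fixed open subgroup $\prod_{p\le\ell_0}V_p'\times\prod_{\ell>\ell_0}\Omega_\ell$ of $\Hg$. Since $J\Hg=H$, this bounds $[H:J]$.
\end{proof}

\subsection{From Bounded Index to Commutators}
A profinite group is \emph{small} if it has finitely many continuous homomorphisms to each finite group. Open subgroups of small groups are small.

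\begin{lemma}\label{lem:small}
The group $M=H^\circ\Hg$ is open and normal in $H$, and $[M,M]$ is small.
\end{lemma}
\begin{proof}
Choose a closed point $x$ with $H_x$ open. Over a finite extension of its residue field, the image of $A_x$ is an open subgroup $\prod_\ell P_\ell$ of $H$ with all $P_\ell$ Zariski connected. This subgroup lies in $H^\circ$, so $H^\circ$ and $M$ are open. They are clearly normal.

Let $\mathcal G_\ell$ be the closure of $G_\ell^\circ$ over $\ZZ_\ell$, and let $S_\ell$ be the commutator subgroup of $\mathcal G_\ell(\ZZ_\ell)$. By Theorem~\ref{thm:zywina}(b), there is $\ell_1\geq 5$ such that $\mathcal G_\ell$ is reductive and $[P_\ell,P_\ell]=S_\ell$ for $\ell>\ell_1$. Hence $[H^\circ,H^\circ]$ is the product of $\prod_{\ell>\ell_1}S_\ell$ with a closed subgroup of $\prod_{\ell\le\ell_1}\GL_{2g}(\ZZ_\ell)$. The commutator subgroup of $\mathcal G_\ell(\FF_\ell)$ is generated by unipotent elements, so $S_\ell$ is generated by pro-$\ell$ subgroups. A homomorphism to a given finite group therefore kills $S_\ell$ for all $\ell$ beyond a fixed bound. The remaining factor is topologically finitely generated. So $[H^\circ,H^\circ]$ is small.

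It follows that $[H^\circ,H^\circ]\Hg$ is small. By Lemma~\ref{lem:geom}(c), $[M,M]$ is an open subgroup of it.
\end{proof}

\begin{proposition}\label{prop:thin}
Let $M$ be an open normal subgroup of $H$ such that $M'=[M,M]$ is small. For every $C$, the set of $x\in X(K)$ with $[H:H_x]\le C$ and $H_x\not\supset M'$ is thin.
\end{proposition}
\begin{proof}
Let $M''$ be the intersection of the open subgroups of $M'$ of index at most $C$. It is open in $M'$, normal in $H$, and contained in $H_x$ whenever $[H:H_x]\le C$. Choose an open normal subgroup $V$ of $H$ with $V\subset M$ and $V\cap M'=M''$. Then $V/M''$ is central in $M/M''$. Outside a thin set, $H_x$ surjects onto $H/V$, and so $(H_x\cap M)V=M$. Taking commutators, we find that $H_x\cap M$ and $M''$ generate a group containing $M'$.
\end{proof}

\subsection{Generic Primes}
Call a prime $\qq$ of $K$ \emph{generic for} $x\in X(K)$ if $A_x$ has good reduction at $\qq$ and the Frobenius eigenvalues generate a free abelian group of the same rank as $G_2^\circ$. The next lemma is Serre's argument on Frobenius tori, made uniform in $x$.

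\begin{lemma}\label{lem:sigma}
There is a closed subset $\Sigma\subset H_2\cap G_2^\circ$, of Haar measure $0$ and stable under conjugation by $H_2$, with the following property. If $\qq\nmid2$ is a prime of good reduction for $A_x$ whose Frobenius lies in $G_2^\circ\setminus\Sigma$, then $\qq$ is generic for $x$.
\end{lemma}
\begin{proof}
Let $T$ be a maximal torus of $G_2^\circ$ over $\ol\QQ_2$. The semisimple part of the Frobenius is conjugate to some $t\in T$. If every relation among the eigenvalues of $t$ holds on all of $T$, then these eigenvalues generate a copy of the character group of $T$, and $\qq$ is generic. Otherwise, by Theorem~\ref{thm:zywina}(a), $t$ is killed by a member of a fixed finite, Weyl-stable set of nontrivial characters $\chi$. The function $\prod(\chi-1)$ extends to a nonzero regular class function on $G_2^\circ$. Every nonempty open subset of $H_2\cap G_2^\circ$ is Zariski dense in $G_2^\circ$, so the zero set of this analytic function has measure $0$. Let $\Sigma$ be the union of the finitely many $H_2$-conjugates of that zero set.
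\end{proof}

\section{Tools for Counting Points}\label{sec:tools}

\subsection{Two Determinant Lemmas}
Let $\nu(s)$ be the sum of the degrees of the $s$ lowest monomials in $n$ variables. The $i$-th of these has degree at least $i^{1/n}-1$, so $\nu(s)\ge\frac12s^{1+1/n}-s$. If $n=1$, then $\nu(s)=s(s-1)/2$. Let $\phi_1,\dots,\phi_s$ be power series in $n$ variables over the completion $\OO_\pp$, and let $w_1,\dots,w_s\in(\pp\OO_\pp)^n$. Expanding into monomials gives
\begin{equation}\label{eq:divis}
v_\pp\big(\det(\phi_j(w_i))\big)\ge\nu(s).
\end{equation}

The first lemma is Heath-Brown's method \cite{HB02}, in a form that allows one coordinate to have very large height.

\begin{lemma}\label{lem:det}
There is $c=c(n,K)$ with the following property. Let $B,T\ge3$. Let $F\in K[z_1,\dots,z_n,t]$ be irreducible, of total degree at most $T$ and of degree $e\ge1$ in $t$. Let $\mathcal S$ be a set of $K$-rational zeros $(z,t)$ of $F$ with $h(z)\le\log B$ and $h(t)\le T\log B$. Then some nonzero polynomial in $K[z]$ of degree at most
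\[
(T\log B)^c\,B^{c/e^{1/n}}
\]
vanishes on $\mathcal S$. If $n=1$ and every $z$ lies in $\OO_K$ with $\|z\|\le B$, then the exponent of $B$ may be taken to be $d/e$.
\end{lemma}
\begin{proof}
Suppose that a polynomial of degree at most $\deg F$, not proportional to $F$, vanishes on $\mathcal S$. Then its resultant with $F$ in the variable $t$ is the required polynomial. Otherwise $F$ is determined up to scaling by the linear conditions that $\mathcal S$ imposes. By Cramer's rule we may then scale $F$ so that its coefficients have logarithmic height $(T\log B)^{O(1)}$. The points with $\partial F/\partial t=0$ are also caught by a resultant, so we discard them.

Call $\pp$ \emph{good} for $(z,t)\in\mathcal S$ if $z$, $t$, and $F$ are integral at $\pp$ and $\partial F/\partial t(z,t)$ is a unit at $\pp$. Each point has at most $L=(T\log B)^{O(1)}$ primes that are not good. Put $k=4n\lceil T^2\log B\rceil$, and consider the $s=e\binom{k+n}n$ monomials $z^\alpha t^j$ with $|\alpha|\le k$ and $j<e$. Take $s$ points for which $\pp$ is good and which are congruent modulo $\pp$. Let $\Delta$ be the determinant of the values of the monomials at these points. By Hensel's lemma, $t$ is an integral power series in $z$ on this residue class, so \eqref{eq:divis} applies. If $\Delta\ne0$, the product formula gives
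\begin{equation}\label{eq:product}
\nu(s)\log\N\pp\le ds\,(\log s+k\log B+eT\log B).
\end{equation}
Since $\nu(s)\ge ske^{1/n}/4n$, this forces $\N\pp\le P_0:=B^{O(e^{-1/n})}$. In the integral case with $n=1$, the powers of $z$ have average degree $k/2$, so the term $k\log B$ in \eqref{eq:product} may be halved. There $\nu(s)\ge sek/2$, and we may take $P_0=O(B^{d/e})$.

So if $\N\pp>P_0$, the points of one residue class for which $\pp$ is good satisfy a nonzero polynomial of degree at most $k$ in $z$ and less than $e$ in $t$. Its resultant with $F$ is a nonzero polynomial in $z$ of degree at most $e(k+T)$. There are at most $e\,\N\pp^n$ such classes. Now use the $L+1$ smallest primes of norm greater than $P_0$. They have norm $O(P_0+L^2)$, and each point has a good prime among them. The product of all the resultants is the required polynomial.
\end{proof}

\begin{lemma}\label{lem:larger}
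There is $c=c(n,K)$ with the following property. Let $B\ge3$, $k\in\ZZ_{\geq1}$, and $\delta>0$, and let $\mathcal S\subset K^n\subset\PP^n(K)$ consist of points of height at most $B$. Let $\mathcal P$ be a set of primes of norm at most $k$ such that, for each $\qq\in\mathcal P$, the image of $\mathcal S$ in $\PP^n(\FF_\qq)$ has at most $\delta\,\N\qq^n$ elements. If
\[
\sum_{\qq\in\mathcal P}\frac{\log\N\qq}{\N\qq}>c\,\delta^{1/n}\log B,
\]
then a nonzero polynomial of degree at most $k$ vanishes on $\mathcal S$.
\end{lemma}
\begin{proof}
Suppose not. Then the $s=\binom{k+n}n$ homogeneous monomials of degree $k$ have nonzero determinant at some $s$ points of $\mathcal S$. For $\qq\in\mathcal P$, take homogeneous coordinates that are primitive at $\qq$, and let $s_\xi$ be the number of these points in the residue class $\xi$. By Laplace expansion, \eqref{eq:divis}, and H\"older's inequality, the determinant has valuation at least
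\[
\sum_\xi\nu(s_\xi)\ge\frac{s^{1+1/n}}{2\delta^{1/n}\N\qq}-s\ge s\Big(\frac{k}{2n\delta^{1/n}\N\qq}-1\Big).
\]
Since $\sum_{\N\qq\le k}\log\N\qq\ll k$, the product formula gives
\[
\frac{k}{2n\delta^{1/n}}\sum_{\qq\in\mathcal P}\frac{\log\N\qq}{\N\qq}\le d(\log s+k\log B)+O(k)\ll k\log B.
\]
This is a contradiction if $c$ is large.
\end{proof}

\subsection{Thin Sets}
Write $\Lambda(B)=\{u\in\OO_K^r:\|u\|\le B\}$, so that $|\Lambda(B)|\asymp B^{dr}$. A hypersurface of degree $k$ contains $O(kB^{d(r-1)})$ points of $\Lambda(B)$.

We use the large sieve in the form \cite[Theorem 4.1]{Zyw10a}. If $Y\subset\Lambda(B)$ omits a proportion at least $\omega_\pp\in[0,1)$ of the residue classes modulo each prime $\pp$, then
\begin{equation}\label{eq:sieve}
|Y|\ll\frac{B^{dr}}{L},\qquad L=\sum_{\substack{\mathfrak a\text{ squarefree}\\ \N\mathfrak a\le B^{d/2}}}\ \prod_{\pp\mid\mathfrak a}\frac{\omega_\pp}{1-\omega_\pp}.
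\end{equation}
Below, $\omega(q)$ is the number of prime factors of an integer $q$.

\begin{lemma}\label{lem:character}
Let $U\subset\Af^r$ be open, let $p$ be prime, and let $\theta\colon\pi_1(U)\to\ZZ/p\ZZ$ be nontrivial on $\pi_1(U_{\ol K})$. Let $\psi\colon\Gal(\ol K/K)\to\ZZ/p\ZZ$ be a character, and let $1\le q\le B$ be an integer. In any residue class modulo $q$, the number of $u\in\Lambda(B)\cap U$ at which $\theta$ specializes to $\psi$ is
\[
\ll 2^{d\omega(q)}(B/q)^{d(r-1/2)},
\]
uniformly in $\psi$, $q$, and the class.
\end{lemma}
\begin{proof}
Write $u=u_0+qw$ with $w\in\Lambda(2B/q)$. Let $\pp\nmid q$ be a large prime. Either $u$ reduces to the complement of $U$, or $\psi$ is unramified at $\pp$ and $\theta(\Frob_{u\bmod\pp})=\psi(\Frob_\pp)$. By the Lang--Weil estimate, $w$ lies in a proportion at most $1/p+O(\N\pp^{-1/2})$ of the classes modulo $\pp$.

So for $\pp\nmid q$ we may take $\omega_\pp/(1-\omega_\pp)=\beta(\pp):=\max(0,1-c\,\N\pp^{-1/2})$, for a suitable constant $c$. Extend $\beta$ multiplicatively to squarefree ideals. Its Dirichlet series is $\zeta_K(s)$ times an Euler product that converges absolutely for $\operatorname{Re}s>1/2$ and is nonzero at $s=1$. Hence $\sum_{\N\mathfrak a\le Q}\beta(\mathfrak a)\gg Q$ for $Q\ge1$. Restricting to $\mathfrak a$ prime to $q$ loses a factor of at most $\prod_{\pp\mid q}(1+\beta(\pp))\le2^{d\omega(q)}$. Now apply \eqref{eq:sieve}.
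\end{proof}

The two lemmas remove the logarithm from the Cohen--Serre bound \cite[\S13.1]{Ser97}.

\begin{proposition}\label{prop:cohen}
A thin subset of $K^r$ contains $O(B^{d(r-1/2)})$ points of $\Lambda(B)$.
\end{proposition}
\begin{proof}
By \cite[\S9.1]{Ser97}, it suffices to count the $u$ for which $F(u,t)$ has a root in $K$, where $F$ is absolutely irreducible and monic of degree $e\ge2$ in $t$. If $e=2$, apply Lemma~\ref{lem:character} with $q=1$ and $\psi=0$.

Let $e\ge3$. By Bertini's theorem, after a change of coordinates in $\GL_r(\ZZ)$, the polynomial $F$ remains irreducible in $(u_1,t)$ for all $(u_2,\dots,u_r)$ outside a hypersurface. The roots satisfy $h(t)\ll\log B$. By the last sentence of Lemma~\ref{lem:det}, each such line contributes $O(B^{d/3}(\log B)^c)$ points. The total is $O(B^{d(r-2/3)}(\log B)^c)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sparse}}\label{sec:sparse}

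\subsection{Outline of the Proof}
In Section~\ref{sub:types} we divide the exceptional points into two types. In Section~\ref{sub:bounded} we control the monodromy of subvarieties of bounded degree. Section~\ref{sub:main} deduces the theorem from Propositions~\ref{prop:I} and~\ref{prop:II}, which provide a hypersurface for each type. These are proved in Sections~\ref{sub:I} and~\ref{sub:II}. Connectedness is assumed only in Proposition~\ref{prop:II} and in the final deduction.

\subsection{Notation and Standing Assumptions}
\begin{enumerate}[(a)]
\item If $\bG$ is trivial, then $[H:H_x]\le|\Hg|<\infty$ by \eqref{eq:index}. So we assume that $\bG\ne1$. Points are then degenerate, and by Northcott's theorem we may assume that $B$ is large.
\item Shrinking $X$ does not change the monodromy groups, and changing the embedding affects $h$ and degrees only by bounded factors. So we assume that $X$ is closed in $\Af^N$, and that $A\subset\PP^b\times X$ is embedded by a symmetric line bundle.
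\item There is a constant $c$ such that, for all $x\in X(\ol K)$ and all torsion points $P\in A_x(\ol K)$,
\begin{equation}\label{eq:heights}
h(A_x)\le c(1+h(x))\quad\text{and}\quad h(P)\le c(1+h(x)).
\end{equation}
The first bound follows from Faltings' comparison of heights \cite[\S3]{Fal86} and Zarhin's trick. The second is the theorem of Silverman and Tate \cite[Theorem A]{Sil83}, \cite[Theorem A.1]{DGH21}, since $P$ has canonical height $0$.
\item We use B\'ezout's inequality, and the fact that an affine variety of degree at most $D$ is the common zero set of polynomials of degree at most $D$ \cite{Hei83}.
\end{enumerate}

\subsection{The Two Types of Exceptional Points}\label{sub:types}
Let $\gamma$ be as in Theorem~\ref{thm:zywina}.

\begin{proposition}\label{prop:types}
Let $e$ be large in terms of the family, and let $m_0$ and $C$ be given by Proposition~\ref{prop:levels}. Let $\eta>0$, and let $B$ be large. Every $x\in X(K)$ with $\Ht(x)\le B$ and $[H:H_x]>C$ is of one of the following types:
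\begin{enumerate}
\item[\textup{(I)}] $[H(m):H_x(m)]>e$ for $m=m_0$ or for some prime $m\le B^\eta$;
\item[\textup{(II)}] no prime of norm at most $B^{\eta/2\gamma}$ is generic for $x$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $x$ is of neither type. By Proposition~\ref{prop:levels} and Theorem~\ref{thm:cadoret}, $H_x$ is open in $H$. Hence the Zariski closure of $H_{x,\ell}$ has identity component $G_\ell^\circ$ for every $\ell$, and in particular it contains $\Omega_\ell$. There is a generic prime of norm at most $B^{\eta/2\gamma}$, and $h(A_x)\ll\log B$. So Theorem~\ref{thm:zywina}(b) applies to every $\ell>B^\eta$, and bounds $[\Omega_\ell:\Omega_\ell\cap H_{x,\ell}]$ by a constant $c_1(g,d)$. For these $\ell$,
\[
[H_\ell:H_{x,\ell}]=[\Hg_\ell:\Hg_\ell\cap H_{x,\ell}]\le c_1(g,d)\,[\Hg:\Omega]\le e.
\]
The primes $\ell\le B^\eta$ are covered by the failure of (I). Proposition~\ref{prop:levels} now gives $[H:H_x]\le C$, a contradiction.
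\end{proof}

\subsection{Subvarieties of Bounded Degree}\label{sub:bounded}

\begin{lemma}\label{lem:bounded}
For each $D$ there are a proper closed subset $Z\subset X$ and an integer $a$ with the following property. Every irreducible closed $W\subset X_{\ol K}$ of degree at most $D$ that is not contained in $Z$ is degenerate or satisfies $[\Hg:\ol\Gamma_W]\le a$.
\end{lemma}
\begin{proof}
These subvarieties form a bounded family. By stratifying the parameter space and applying \cite[Corollaire 5.1]{Ver76}, we obtain finitely many smooth morphisms $\mathcal W\to T$ of smooth irreducible $\ol K$-varieties, with $\mathcal W\subset X_{\ol K}\times T$, that are locally trivial topological fibrations over $\CC$. Each $W$ has a dense open subset that is a fiber of one of them.

Within one family, $\Gamma_W$ is constant up to conjugacy and is normal in the image of $\pi_1(\mathcal W(\CC))$. If $\mathcal W\to X_{\ol K}$ is not dominant, put the closure of its image and the Galois conjugates of that closure into $Z$. If it is dominant, then the image of $\pi_1(\mathcal W(\CC))$ has finite index in $\Gamma$, so $\bG_W$ is normal in $\bG$. Either $W$ is degenerate, or $\bG_W=\bG$ and Lemma~\ref{lem:geom}(a) applies.
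\end{proof}

\subsection{Main Body of the Proof}\label{sub:main}
In the next two propositions, $W\subset X$ is a closed, geometrically irreducible $K$-subvariety of dimension $n\ge1$ and degree at most $D$, with $[\Hg:\ol\Gamma_W]\le a$. We say that a subset of $W(K)$ is \emph{cut in degree $k$} if it is contained in a $K$-hypersurface of degree at most $k$ that does not contain $W$. All constants are independent of $W$.

\begin{proposition}\label{prop:I}
There is a constant $c$, depending only on the family, such that the points of $W(K)$ of height at most $B$ and of type \textup{(I)} are cut in degree
\[
O_{D,m_0}\big(B^{c\eta+c(a/e)^{1/N}}(\log B)^c\big).
\]
\end{proposition}

\begin{proposition}\label{prop:II}
Assume that $H=H^\circ$, and let $\eta_1>0$. Suppose that $W$ is the zero set of polynomials of degree at most $D$ whose coefficients have logarithmic height $O(\log B)$. For $B$ large, the points of $W(K)$ of height at most $B$ with no generic prime of norm at most $B^{\eta_1}$ are cut in degree $B^{\eta_1}$.
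\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sparse} assuming Propositions~\ref{prop:I} and~\ref{prop:II}]
By \eqref{eq:index}, enlarging $K$ can only increase the index at a point. Since the monodromy is connected, we may therefore assume that $H=H^\circ$.

Fix a small $\eta_0>0$. We choose the remaining parameters in the following order. First take $D$ large in terms of $\eta_0$, and let $Z$ and $a$ be given by Lemma~\ref{lem:bounded}. Next take $\eta\le\eta_0$ small and $e$ large, so that the bound in Proposition~\ref{prop:I} is $O(B^{\eta_0})$. Finally, let $C$ be given by Proposition~\ref{prop:types}. Let $E$ be the set of $x\in X(K)$ with $\Ht(x)\le B$ and $[H:H_x]>C$.

\emph{Claim.} There is $c$, independent of $\eta_0$, with the following property. Let $W\subset X$ be a $K$-irreducible closed subvariety of dimension $n\geq1$ and degree $D_W$, not contained in $Z$. Then either $W$ is geometrically irreducible, degenerate, and of degree at most $D$, or $E\cap W$ is cut in degree $O(D_W^cB^{\eta_0})$.

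Suppose first that $D_W>D$. Choose $n$ coordinates $z$ that form a transcendence basis of $K(W)$. Each other coordinate $x_j$ satisfies an irreducible equation $F_j(z,x_j)=0$ of degree at most $D_W$. The variety $W$ is a component of the common zero set of the $F_j$, so $D_W\le\prod_j\deg F_j$. Hence some $F_j$ has degree at least $D^{1/N}/N$ in one of its variables. Its other $n$ variables are algebraically independent on $W$. If $D$ is large enough, Lemma~\ref{lem:det} with $T=D_W$ cuts all points of height at most $B$ in degree $O(D_W^cB^{\eta_0})$.

Now suppose that $D_W\le D$. We are done if some polynomial of degree at most $D$ vanishes on $E\cap W$ but not on $W$. So assume that $E\cap W$ and $W$ satisfy the same polynomials of degree at most $D$; this then also holds over $\ol K$. A $K$-point lies on every geometric component of $W$, and each component is cut out in degree at most $D$. So $W$ is geometrically irreducible. By Cramer's rule, the space of polynomials in question has a basis of logarithmic height $O(\log B)$. If $W$ is not degenerate, then Lemma~\ref{lem:bounded} shows that Propositions~\ref{prop:I} and~\ref{prop:II} apply, the latter with $\eta_1=\eta/2\gamma$. By Proposition~\ref{prop:types}, the union of the two hypersurfaces contains $E\cap W$. This proves the claim.

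Start with $X$ and apply the claim repeatedly, each time replacing $W$ by the components of its intersection with the hypersurface. Discard the components that lie in $Z$ or have no $K$-point. Set aside the $K$-points and the degenerate subvarieties of degree at most $D$. The process ends after at most $N$ rounds. If $\Delta_i$ is the total degree after $i$ rounds, then $\Delta_{i+1}\ll\Delta_i^{c+1}B^{\eta_0}$. So $O(B^{\eta_0(c+2)^N})$ subvarieties are set aside, and they cover $E\setminus Z$. Take $\eta_0=\epsilon/(c+2)^N$.
\end{proof}

\begin{remark}\label{rem:ladic}
Fix a prime $\ell$. The first part of the proof of Proposition~\ref{prop:levels} gives $k$ such that $[H_\ell:H_{x,\ell}]>e$ implies $[H(\ell^k):H_x(\ell^k)]>e$. Such points are covered by Proposition~\ref{prop:I} with $m_0=\ell^k$. So Theorem~\ref{thm:sparse}, with $[H_\ell:H_{x,\ell}]$ in place of $[H:H_x]$, holds for every family.
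\end{remark}

\subsection{Points of Type (I)}\label{sub:I}
Let $Y_m\to X$ be the connected Galois cover with group $H(m)$. It is a component of the scheme of bases of $A[m]$. For a subgroup $J\subset H(m)$, put $X_J=Y_m/J$. We need functions of small height on these covers.

\begin{lemma}\label{lem:function}
There is $c$ such that, for all $m\ge2$ and $J\subset H(m)$, the variety $X$ is covered by at most $m^c$ open sets $X'$ with the following property. On the preimage of $X'$ in $X_J$ there is a regular function $t$, defined over $K$, that is injective on each geometric fiber and satisfies $h(t(y))\le m^c(1+h(x))$ for all $\ol K$-points $y$ above $x$.
\end{lemma}
\begin{proof}
Use the Segre embedding to place the $2g$-fold fiber power of $A$, and hence $Y_m$, in a fixed projective space over $X$. Each fiber of $Y_m$ has at most $R=m^{4g^2}$ points, and the points of $X_J$ are the $J$-orbits $O$ in these fibers. Given linear forms $\lambda_0,\lambda_1$ and an integer $z_0$, put
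\[
t(O)=\prod_{P\in O}\big(z_0-\lambda_1(P)/\lambda_0(P)\big).
\]
Let $X'$ be the open set over which $\lambda_0$ has no zero on $Y_m$ and $t$ is injective on fibers.

A nonzero polynomial of degree at most $k$ does not vanish identically on a grid with $k+1$ values in each coordinate. So at any $x$ we can choose, in turn, a form $\lambda_0$ with no zero on the fiber, a form $\lambda_1$ with $\lambda_1/\lambda_0$ injective on the fiber, and an integer $z_0$ separating the orbits, using only integers in $[0,R^3]$. There are $m^{O(1)}$ such choices, and the corresponding sets $X'$ cover $X$. The height bound follows from \eqref{eq:heights}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:I}]
We first note that $\GL_{2g}(\FF_\ell)$ has $\ell^{O(1)}$ subgroups. Indeed, the Sylow $\ell$-subgroup has order at most $\ell^{4g^2}$, and by Jordan's theorem every $p$-subgroup with $p\ne\ell$ has a diagonalizable subgroup of bounded index. So all subgroups of prime-power order are generated by $O(1)$ elements. By \cite{Gur89,Luc89}, the same holds for all subgroups.

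There are thus $O_{m_0}(B^{O(\eta)})$ triples $(m,J,X')$ to consider, where $m$ is as in (I), $J\Hg(m)=H(m)$, $[H(m):J]>e$, and $X'$ is as in Lemma~\ref{lem:function}. Every point of type (I) lifts, for one such triple, to a $K$-point of an irreducible component $Y$ of $X_J\times_X(W\cap X')$. Each triple has at most $|H(m)|$ such components. Fix one.

The group $\Hg$ acts transitively on $H(m)/J$, so every orbit of $\ol\Gamma_W$ has more than $e/a$ elements. Hence $[K(Y):K(W)]>e/a$. Since $t$ is injective on fibers, it generates $K(Y)$ over $K(W)$. Let $z$ be $n$ coordinates that form a transcendence basis of $K(W)$, and let $F(z,t)$ be the irreducible polynomial vanishing on $Y$. Its degree $e_F$ in $t$ satisfies
\[
e/a<e_F\le D\,|H(m)|.
\]

We next bound the degree of $F$ in $z$. For $z\in K^n$ outside a hypersurface, each root of $F(z,\cdot)$ has the form $t(y)$, with $y\in Y(\ol K)$ above a point $x\in W(\ol K)$ with coordinates $z$. The equations $F_j(z,x_j)=0$ of degree at most $D$ give $h(x)\le ND\,h(z)+O_W(1)$. By Lemma~\ref{lem:function}, the coefficient vector of $F(z,\cdot)$ has projective height at most
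\[
e_F\,m^cND\,h(z)+O_{W,m}(1).
\]
The coefficients of $F$ in $t$ are coprime polynomials in $z$. So along a general line in $K^n$, this height equals $(\deg_zF)\,h(z)+O(1)$. Letting $h(z)\to\infty$ gives $\deg_zF\le e_Fm^cND$.

Lemma~\ref{lem:det} therefore applies with $T=(Dm)^{O(1)}$. It cuts the points of height at most $B$ that come from $Y(K)$ in degree $(Dm\log B)^{O(1)}B^{O((a/e)^{1/n})}$. Take the product over all triples and all components.
\end{proof}

\subsection{Points of Type (II)}\label{sub:II}
We first recall how to count points with given Frobenius. Spread out $A\to X$ and $Y_m\to X$ over a ring of $S$-integers. Let $K_m$ be the field of constants of $Y_m$, so that $\Gal(K_m/K)=H(m)/\Hg(m)$. For a large prime $\qq$, fix a geometric component $Y^0$ of the reduction of $Y_m$. It determines a Frobenius coset $\kappa_\qq\in H(m)/\Hg(m)$. If $W_\qq$ is a subvariety of the reduction of $X$, and $\Xi\subset H(m)$ is stable under conjugation, then
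\begin{equation}\label{eq:cheb}
|\{x\in W_\qq(\FF_\qq):\Frob_x\in\Xi\}|=\frac1{|\Hg(m)|}\sum_{\sigma\in\Xi\cap\kappa_\qq}|\{y\in Y^0|_{W_\qq}(\ol\FF_\qq):\Frob(y)=y\sigma\}|.
\end{equation}
Each summand on the right counts the $\FF_\qq$-points of a twist of $Y^0|_{W_\qq}$.

\begin{proof}[Proof of Proposition~\ref{prop:II}]
Let $\delta>0$ be small in terms of $\eta_1$, $N$, and $K$. By Lemma~\ref{lem:sigma}, there is a power $m$ of $2$ such that the image $\Xi$ of $\Sigma$ in $H(m)$ satisfies $|\Xi|\le\delta|H(m)|/4a$. At least half of the cosets $\kappa$ then satisfy $|\Xi\cap\kappa|\le\delta|\Hg(m)|/2a$, and this set of cosets is stable under conjugation. Let $\mathcal P_0$ be the set of primes for which $\kappa_\qq$ is such a coset. By the Chebotarev Density Theorem, it has density at least $1/2$.

We need estimates that are uniform in $W$. Tuples of $\binom{N+D}D$ polynomials of degree at most $D$ are parametrized by an affine space. By Noetherian induction, we can partition this space into finitely many integral affine subvarieties $T$, each with an affine model $\mathcal T$ of finite type over the $S$-integers, so that the universal zero scheme $\mathcal W\subset X\times\mathcal T$ is empty or has the following properties.
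\begin{enumerate}[(i)]
\item Its fibers have constant dimension $n$, and a fixed linear map $\pi\colon\Af^N\to\Af^n$ with integer coefficients makes $\mathcal W$ finite over $\Af^n\times\mathcal T$.
\item The geometric fibers of $Y_m\times_X\mathcal W\to\mathcal T$ have a constant number of irreducible components, and bounded Betti numbers with compact support.
\end{enumerate}
Our $W$ is the fiber over a point $\tau\in T(K)$ with $h(\tau)\ll\log B$. This point is integral on $\mathcal T$ outside a set $\mathcal B$ of primes with $\sum_{\qq\in\mathcal B}\log\N\qq\ll\log B$. It follows that
\[
\sum_{\qq\in\mathcal B}\frac{\log\N\qq}{\N\qq}\ll\log\log B.
\]

Let $\qq\in\mathcal P_0\setminus\mathcal B$ be large, and let $W_\qq$ be the fiber of $\mathcal W$ over the reduction of $\tau$. Over $\ol K$, the preimage of $W$ in $Y_m$ has $[H(m):\Gamma_W(m)]\le a[K_m:K]$ irreducible components. By (ii), the same holds for $W_\qq$. The group $H(m)$ permutes the $[K_m:K]$ geometric components of the reduction of $Y_m$ transitively, so $Y^0|_{W_\qq}$ has at most $a$ components. By the trace formula and Deligne's bounds, each summand in \eqref{eq:cheb} is at most $a\N\qq^n+O(\N\qq^{n-1/2})$. So at most $\frac\delta2\N\qq^n+O(\N\qq^{n-1/2})$ points of $W_\qq(\FF_\qq)$ have Frobenius in $\Xi$.

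Let $\mathcal S$ be the image under $\pi$ of the set of points in the proposition, and suppose also that $\N\qq\le B^{\eta_1}$. Let $x$ be one of these points. If $\pi(x)$ is integral at $\qq$, then so is $x$, by (i). Since $\qq$ is not generic for $x$ and $G_2$ is connected, Lemma~\ref{lem:sigma} shows that the reduction of $x$ has Frobenius in $\Xi$. If $\pi(x)$ is not integral at $\qq$, it reduces into the hyperplane at infinity. Altogether, the image of $\mathcal S$ in $\PP^n(\FF_\qq)$ has at most $\delta\N\qq^n$ elements.

For $B$ large, the sum of $\log\N\qq/\N\qq$ over these primes is at least $\frac14\eta_1\log B$, and the points of $\mathcal S$ have height at most $B^2$. Since $\delta$ is small, Lemma~\ref{lem:larger} gives a nonzero polynomial of degree at most $B^{\eta_1}$ vanishing on $\mathcal S$. Its composite with $\pi$ does not vanish on $W$, because $\pi(W)=\Af^n$.
\end{proof}

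\section{Proofs of Theorems~\ref{thm:exact} and~\ref{thm:all}}\label{sec:rational}

\subsection{Reduction to Integral Points}
Pulling a family back along $\Af^{r+1}\setminus\{0\}\to\PP^r$ does not change its monodromy groups. Every point of $\PP^r(K)$ of height at most $B$ has a representative in $\OO_K^{r+1}$ of norm $O(B)$ \cite[\S13.4]{Ser97}, and by Schanuel's theorem there are $\asymp B^{d(r+1)}$ such points. So it suffices to bound integral proportions. We may also assume that $U=\{f\ne0\}$ for a nonconstant $f\in\OO_K[u_1,\dots,u_r]$.

\subsection{Arbitrary Families}

\begin{proposition}\label{prop:bounded}
For any rational family there is $C$ such that the number of $u\in\Lambda(B)\cap U$ with $[H:H_u]>C$ is $O(B^{d(r-1/2)}\log B)$. If the monodromy is connected, then $C$ can be chosen so that this number is $O(B^{d(r-1)+1/4})$.
\end{proposition}
\begin{proof}
We may assume that $\bG\ne1$. Degenerate subvarieties are proper, so the connected case follows from Theorem~\ref{thm:sparse} with $\epsilon=1/4$.

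In general, apply Proposition~\ref{prop:I} with $W=U$ and $a=1$. For $\eta$ small and $e$ large, the points of type (I) lie on a hypersurface of degree $O(B^{1/4})$. It remains to count the points of $\Lambda(B)$ with no generic prime of norm at most $B^{\eta_1}$, for a fixed $\eta_1>0$.

By Lemma~\ref{lem:sigma}, there are a power $m$ of $2$ and an element $\sigma\in H(m)$ all of whose lifts to $H_2$ lie in $G_2^\circ\setminus\Sigma$. For a set $\mathcal P$ of primes of positive density, we can choose $Y^0$ so that $\sigma\in\kappa_\qq$. By \eqref{eq:cheb} and the Lang--Weil estimate, for large $\qq\in\mathcal P$ a proportion at least $1/(2|\Hg(m)|)$ of the classes modulo $\qq$ have Frobenius conjugate to $\sigma$. Our points omit these classes when $\N\qq\le B^{\eta_1}$.

Put $Q=B^{d/2}$, and fix $k\geq2$ with $Q^{2/(k+1)}\le B^{\eta_1}$. As in Linnik's original use of the large sieve, we restrict the sum in \eqref{eq:sieve} to ideals with small prime factors. Take $k-1$ distinct primes of $\mathcal P$ with norms in $[Q^{1/(k+1)},Q^{1/k}]$. The sum of the reciprocal norms of all such products $\mathfrak b$ is $\gg1$. For each $\mathfrak b$, there are $\gg Q/(\N\mathfrak b\log Q)$ further primes of $\mathcal P$ with norm at most $Q/\N\mathfrak b\le Q^{2/(k+1)}$. Hence $L\gg Q/\log Q$, and \eqref{eq:sieve} gives the result.
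\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The openness follows from Lemma~\ref{lem:geom}(c), and the bound on the index follows from \eqref{eq:index}. By Lemma~\ref{lem:small} and Proposition~\ref{prop:thin}, a point with $H_u\not\supset[M,M]$ has $[H:H_u]>C$ or lies in a fixed thin set. Now apply Propositions~\ref{prop:bounded} and~\ref{prop:cohen}.
\end{proof}

\subsection{Cyclotomic Specializations}
To determine the index exactly when $K\ne\QQ$, we must count the points at which a geometric character becomes cyclotomic. We use the fact that a cyclotomic character ramified at one prime above $\ell$ is ramified at all of them, which is a condition of codimension $d$.

\begin{proposition}\label{prop:cyc}
Let $d\ge2$, and let $\theta\colon\pi_1(U)\to\ZZ/p\ZZ$ be nontrivial on $\pi_1(U_{\ol K})$. The number of $u\in\Lambda(B)\cap U$ at which $\theta$ specializes to a character of $\Gal(K^{\mathrm{cyc}}/K)$ is $O(B^{d(r-1/2)})$ if $d\ge3$, and $O(B^{2r-1}(\log B)^c)$ if $d=2$.
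\end{proposition}
\begin{proof}
Let $S$ be a sufficiently large finite set of rational primes. Then
\[
\Gal(K^{\mathrm{cyc}}/K)=V_S\times\prod_{\ell\notin S}\ZZ_\ell^\times,
\]
where $V_S$ is topologically finitely generated, and $\ZZ_\ell^\times$ is the inertia group at every prime above $\ell$. For a character $\psi$ of this group with values in $\ZZ/p\ZZ$, let $q(\psi)$ be the product of the $\ell\notin S$ at which it is nontrivial. There are $O(p^{\omega(q)})$ characters with $q(\psi)=q$.

Away from $S$, the specialization of $\theta$ at $u$ can ramify only at primes dividing $f(u)$. So if it equals $\psi$, then the rational integer $q=q(\psi)$ divides $f(u)$ in $\OO_K$. Below, $c$ denotes constants that may change from line to line.

\emph{The range $q\le B$.} The polynomial $f$ has at most $c^{\omega(q)}q^{d(r-1)}$ zeros modulo $q$. By Lemma~\ref{lem:character}, this range contributes
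\[
\ll\sum_{q\le B}c^{\omega(q)}q^{d(r-1)}(B/q)^{d(r-1/2)}=B^{d(r-1/2)}\sum_{q\le B}\frac{c^{\omega(q)}}{q^{d/2}}.
\]
The last sum is $O(1)$ if $d\ge3$, and $O((\log B)^c)$ if $d=2$.

\emph{The range $q>B$.} We argue as in Ekedahl's geometric sieve \cite{Eke91}. Choose a $\ZZ$-basis of $\OO_K$. Then $u$ is a vector in $\ZZ^{dr}$, and $f(u)$ has integer coordinates $f_1(u),\dots,f_d(u)$, all divisible by $q$. Over $\CC$, the common zero set of the $f_i$ is the product of the $d$ conjugates of $\{f=0\}$, so it has codimension $d$.

By Noether normalization, there are coordinates $(z,y_1,\dots,y_d)$ on $\ZZ^{dr}$ and polynomials $P_j(z,y_j)$ in the ideal $(f_1,\dots,f_d)$ such that the leading coefficient of $P_j$ in $y_j$ is a nonzero integer. We may assume that the prime factors of these integers lie in $S$. The points at which every $P_j$ vanishes number $O(B^{dr-d})$.

Now fix $j$ and $(z,y_j)$ with $P_j(z,y_j)\ne0$. Let $k$ be the product of the primes outside $S$ that divide $P_j(z,y_j)$. Then $q\mid k$. Given $q$, each other $y_i$ lies in at most $c^{\omega(q)}$ classes modulo $q$, and each class contains $O(1)$ admissible values because $q>B$. So $(z,y_j)$ has $O(c^{\omega(k)})$ extensions to a point $u$.

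We sum this bound by Landreau's device \cite{Lan89}. We have $k\le B^w$ for a fixed integer $w$. The product $k_1$ of the $\lfloor\omega(k)/w\rfloor$ smallest primes dividing $k$ satisfies $k_1\le B$ and $\omega(k)\le w\,\omega(k_1)+w$. Hence, for each $z$, the sum of $c^{\omega(k)}$ over $y_j$ is
\[
\ll\sum_{k_1\le B}c^{\omega(k_1)}\frac B{k_1}\ll B(\log B)^c.
\]
This range therefore contributes $O(B^{dr-d+1}(\log B)^c)$. Since $d-1>d/2$ for $d\ge3$, the proposition follows.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:exact}]
For a non-isotrivial family with big monodromy, $\bG$ is a nontrivial normal subgroup of $\Sp_{2g}$, so it is all of $\Sp_{2g}$. By the proof of Lemma~\ref{lem:geom}, $\Hg$ is then open in $\Hc=H\cap\Sp_{2g}(\zh)$. So such families satisfy the hypotheses.

By Lemma~\ref{lem:geom}(c), $[H,H]$ is open in $\Hc$. It is therefore topologically finitely generated, and hence small. By Proposition~\ref{prop:thin} with $M=H$, together with Propositions~\ref{prop:bounded} and~\ref{prop:cohen}, all but $O(B^{d(r-1/2)})$ points of $\Lambda(B)$ satisfy $H_u\supset[H,H]$.

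Suppose that $K=\QQ$. As in \cite{Zyw10b,LSTX19}, the Kronecker--Weber Theorem gives $H_u\cap\Hc=[H_u,H_u]$, and so
\begin{equation}\label{eq:KW}
[H:H_u]=[\Hc:[H_u,H_u]]\ge\delta_\QQ.
\end{equation}
Equality holds exactly when $H_u\supset[H,H]$. This settles the case $K=\QQ$.

Suppose that $K\ne\QQ$ and $[H,H]\subset H_u\subsetneq H$. Then some surjection $\theta'\colon H\to\ZZ/p\ZZ$ kills $H_u$. It is nontrivial on $\Hg$, because $H_u\Hg=H$. Its restriction to $\Hc$ factors through the finite group $\Hc/[H,H]$, so only finitely many pairs $(p,\theta'|_{\Hc})$ occur. For each pair, fix one character $\theta$ that realizes it. Then $\theta-\theta'$ factors through $H/\Hc=\Gal(K^{\mathrm{cyc}}/K)$. Thus $\theta$ specializes at $u$ to a character of this group, and Proposition~\ref{prop:cyc} finishes the proof.
\end{proof}

\section{Applications and Examples}\label{sec:apps}

\subsection{Proofs of the Corollaries}

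\begin{proof}[Proof of Corollary~\ref{cor:simple}]
If $W$ is degenerate, then $\bG_W=1$, so $\Gamma_W$ is finite. By the theorem of the fixed part \cite[\S4.1]{Del71}, the moduli map is constant on $W$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Q}]
By \eqref{eq:KW}, Proposition~\ref{prop:thin}, and Theorem~\ref{thm:sparse}, the exceptional points of height at most $B$ lie in a fixed thin set or in one of $O(B^{1/4})$ proper subvarieties of bounded degree. Each subvariety contains $O(B^r)$ such points, or $O(1)$ if $r=1$. A thin subset of $\PP^r(\QQ)$ contains $O(B^{r-1+\sqrt2}(\log B)^c)$ such points \cite[Theorem 1.1]{BCSSV}, and $O(B)$ if $r=1$ \cite[\S9.7]{Ser97}. The total number of points is $\asymp B^{r+1}$.
\end{proof}

\subsection{Optimality of the Error Term}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:exact}]
Let $r=2g-1$, and consider the Jacobians of the curves
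\[
y^2=(x^3+\alpha x+\alpha)P(x),\qquad\alpha=-(u_1+27)/4,
\]
where $P$ is the monic polynomial of degree $2g-2$ with coefficients $u_2,\dots,u_r$. This family dominates the moduli space of hyperelliptic curves, or the $j$-line if $g=1$. So it has big monodromy \cite{AC79}, \cite[\S5]{LSTX19}. The cubic factor has discriminant $\alpha^2u_1$. Its splitting field lies in the $2$-torsion field, and this gives a map $H\to S_3$ that is surjective on $\Hg$.

If $u_1$ is a square in $K$, then $H_u$ maps into $A_3$. So $H_u\ne H$ and $[H_u,H_u]\ne[H,H]$, and therefore $[H:H_u]>\delta_K$; for $K=\QQ$ use \eqref{eq:KW}. These points form a proportion $\gg B^{-d/2}$.

Let $d=2$, and suppose that $u_1=qv^2$ with $q\in\ZZ_{>0}$ squarefree and $0\neq v\in\OO_K$. Then $\sqrt{u_1}\in K^{\mathrm{cyc}}$. So $H_u\cap\Hc$ maps into $A_3$, and $H_u\ne H$. Each $u_1$ has at most four such representations. The number of these $u_1$ with $\|u_1\|\le B$ is thus $\gg\sum_{q\le B}\mu^2(q)B/q\gg B\log B$, out of $\asymp B^2$.
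\end{proof}

\subsection{The Exact Index in General Families}

\begin{proposition}\label{prop:counter}
Over $K=\QQ(\sqrt{-3})$ there is a non-isotrivial rational family in which the points of index $1$ and the points of index $2$ each have integral proportion $\gg1/\log B$.
\end{proposition}
\begin{proof}
The Jacobians of the curves $y^3=P(x)$ with $\deg P=6$ have dimension $4$, and $\OO_K$ acts on them with signature $(3,1)$. This family has $\bG=\mathrm{SU}(3,1)$ \cite{DM86}, which is simply connected. By Theorem~\ref{thm:cadoret} and strong approximation, some member $A_0/K$ has Galois image containing an open subgroup of the finite adelic points of $\bG$. Let $L$ be the field generated by the torsion of $A_0$. We first describe the group
\[
\Theta=\{u\in K^\times:\sqrt u\in L\}.
\]

Let $\det$ be the $\OO_K$-linear determinant on the Tate module, and let $\chi$ be the cyclotomic character. On the Galois image of $A_0$, the kernel of $(\det,\chi)$ is a compact open subgroup of the finite adelic points of $\bG$, so it has finite abelianization. Hence $L\cap K^{\mathrm{ab}}$ is a finite extension of the field cut out by $(\det,\chi)$.

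The character $\det$ comes from an algebraic Hecke character of type $(3,1)$ \cite[Chapter II]{Rib76}. The reciprocity map $\widehat\OO_K^\times\to\Gal(K^{\mathrm{ab}}/K)$ is surjective with finite kernel. On an open subgroup of $\widehat\OO_K^\times$, the map $(\det,\chi)$ is $x\mapsto(x^3\bar x,x\bar x)$, up to inversion and conjugation. The kernel of this map is commensurable with $\prod_{q\ge5}\{\pm1\}\subset\zh^\times$. The element $-1$ at $q$ acts on $\sqrt u$ by the Hilbert symbol $(-1,N_{K/\QQ}u)_q$. So $\Theta$ is commensurable with
\[
\Theta_1=\{u\in K^\times:v_q(N_{K/\QQ}u)\text{ is even for all primes }q>3\text{ with }q\equiv3\bmod4\}.
\]

The primes $q\equiv7\bmod12$ split in $K$, so $\Theta_1$ has infinite index in $K^\times$. In particular, $\Theta\ne K^\times$. On the other hand, $\Theta_1$ contains every prime element of norm $1\bmod4$, and there are $\gg B^2/\log B$ of these with $\|u\|\le B$. They lie in finitely many cosets of $\Theta$. Multiplying by fixed elements of $\OO_K$, we see that $\Theta$ and its complement each contain $\gg B^2/\log B$ integers with $\|u\|\le B$.

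Let $A_0^{(u)}$ be the quadratic twist of $A_0$ by $u$. Let $J_s$ be the family of Jacobians of smooth plane quartics, whose geometric monodromy is the perfect group $\Sp_6(\zh)$ \cite{Bea86}. Consider the family $A_0\times A_0^{(u)}\times J_s$ in the parameters $(u,s)$. It has
\[
\Hg=\{\pm1\}\times\Sp_6(\zh),\qquad H/\Sp_6(\zh)=\Gal(L/K)\times\{\pm1\}.
\]
By Theorem~\ref{thm:all}, we have $H_{(u,s)}\supset\Sp_6(\zh)$ outside a set of proportion $O(B^{-1}\log B)$. For such points, the index is $2$ if $u\in\Theta$ and $1$ otherwise.
\end{proof}

\end{document}
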